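\documentclass[pra,aps,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bro}{\boldsymbol{\rho}}
\newcommand{\dn}{{\mathbb{D}}}
\newcommand{\av}{{\mathbb{E}}}
\newcommand{\cle}{{\mathcal{E}}}
\newcommand{\calp}{{\mathcal{P}}}
\newcommand{\xdif}{{\mathrm{d}}}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Complementarity relations for design-structured POVMs beyond the method of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum $t$-design fixes the first $t$ power sums of the
probabilities that it generates. Known entropic relations for such
measurements are derived from these sums. A design, however, also
fixes the joint moments of the overlaps with all eigenspaces of the
measured state. We convert these moments into explicit uncertainty
and certainty relations for the Tsallis and R\'enyi entropies of
order $\alpha\in(0,2)$, in any dimension $d$ and for any $t\geq2$.
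Both sides strictly improve Rastegin's estimates for every state
except the maximally mixed one. If the state has at least three
distinct eigenvalues, they also strictly improve the optimal bounds
of the classical moment problem. For odd $t$, the resulting interval
can be shorter by a factor of order $d$. If the state has two distinct
eigenvalues, the relations give the exact infimum and supremum over
all $t$-designs. For a state of rank $\varkappa<d$, a $t$-design is
shown to determine the normalized entropy with an accuracy of exact
order $t^{-2(\varkappa+\alpha)}$. Consequences for mutually unbiased
bases, coherence and separability tests are given.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Since the work of Heisenberg \cite{heisenberg}, limits on the
predictability of quantum measurements have been expressed in many
forms. Entropic formulations \cite{maass} are the most convenient ones
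in cryptography and in the detection of correlations \cite{cbtw17}.
A lower bound on the entropy of outcomes is called an uncertainty
relation, and an upper bound is called a certainty relation.

Many measurements of practical interest are built from complex
projective $t$-designs \cite{scott}. Complete sets of mutually
unbiased bases and SIC-POVMs are $2$-designs, and multiqubit
stabilizer states form a $3$-design \cite{kueng}. Ketterer and G\"uhne
\cite{guhne20} and Rastegin \cite{rastdes} treated entropies of order
$\alpha\geq2$ for such measurements. Rastegin then obtained two-sided
estimates for the Shannon entropy \cite{rastpol} and for all
$\alpha\in(0,2)$ \cite{source}, using Taylor and Chebyshev polynomials.
Another line of work uses Hermite interpolation, following
S{\l}omczy\'nski and Szymusiak \cite{ss16}. Dall'Arno \cite{dallarno}
optimized its nodes for the Shannon entropy of pure states and
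$t\leq5$, and Ref.~\cite{bds16} extended this to designs of mixed
operators. Boyvalenkov {\it et al.} \cite{bdhss} found the optimal
polynomials for potentials of spherical designs, a setting that covers
the qubit. Quadrature rules were recently used to get sharp bounds on
the Fisher information of designs at pure states \cite{yxz26}.

All these entropic estimates use the design property only through the
power sums of the probabilities. The limit of this approach is
described by the Markov--Krein theorem \cite{karlin}. Our aim is to
pass this limit. We use polynomials in several variables, namely, in
the overlaps of a design vector with the eigenspaces of the state. The
resulting relations depend on the spectrum of the state. They beat the
Markov--Krein bounds on both sides whenever there are three or more
distinct eigenvalues. For all other states, we prove that no
improvement valid for all $t$-designs exists.

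Section \ref{sec2} fixes the notation. Section \ref{sec3} recalls the
best estimates in one variable and introduces their multivariate
counterpart. The complementarity relations and the statements on their
strength are given in Sect.~\ref{sec4}. Applications follow in
Sect.~\ref{sec5}, and Sect.~\ref{sec6} contains a summary. Two
appendices deal with a construction of designs and with asymptotic
estimates.

\section{Preliminaries}\label{sec2}

Let $\dn$ be a set of $K$ unit vectors in $\mathbb{C}^{d}$. We write
$\av_{\dn}$ for the uniform average over $\dn$, and $\av$ for the Haar
average over all unit vectors. The set is a $t$-design if \cite{scott}
\begin{equation}
\av_{\dn}\,|\phi\rangle\langle\phi|^{\otimes t}
=\av\,|\phi\rangle\langle\phi|^{\otimes t}\, . \label{design}
\end{equation}
Throughout, $t\geq2$ and $n=\lfloor t/2\rfloor$. As in \cite{source},
we suppose that the operators $(d/\ell)|\phi\rangle\langle\phi|$ with
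$|\phi\rangle\in\dn$ split into $M$ POVMs $\cle^{(m)}$ of $\ell=K/M$
elements each. The choice $M=1$, $\ell=K$ is always possible.

The Tsallis and R\'enyi entropies are
$H_{\alpha}=(\sum_{j}p_{j}^{\alpha}-1)/(1-\alpha)$ and
$R_{\alpha}=\ln(\sum_{j}p_{j}^{\alpha})/(1-\alpha)$. We fix
$\alpha\in(0,2)$ and put
\begin{equation}
f(y)=\frac{y^{\alpha}-y}{\alpha-1}\, ,\qquad
\ln_{\alpha}(y)=\frac{y^{1-\alpha}-1}{1-\alpha}\, .
\end{equation}
The value $\alpha=1$ is understood as a limit, so that $f(y)=y\ln y$.
In the state $\bro$, the outcome $|\phi\rangle$ has probability
$Y/\ell$, where $Y=d\,\langle\phi|\bro|\phi\rangle$. Since
$\av_{\dn}Y=1$, we have
\begin{equation}
\frac{1}{M}\sum_{m=1}^{M}H_{\alpha}(\cle^{(m)};\bro)
=\ln_{\alpha}(\ell)-\ell^{1-\alpha}\Delta\, ,\qquad
\Delta=\av_{\dn}f(Y)\, . \label{deficit}
\end{equation}
We call $\Delta$ the entropy deficit. It allows us to compare designs
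of different sizes.

The maximally mixed state has $\Delta=0$ and is excluded from now on.
Let $\lambda_{1}<\cdots<\lambda_{q}$, with $q\geq2$, be the distinct
eigenvalues of $\bro$. Denote their multiplicities by $d_{i}$ and the
spectral projectors by $\mathsf{P}_{i}$. We set
\begin{equation}
x_{i}=\langle\phi|\mathsf{P}_{i}|\phi\rangle\, ,\qquad
y_{i}=d\lambda_{i}\, ,\qquad a=y_{1}\, ,\qquad b=y_{q}\, .
\end{equation}
The point $x=(x_{1},\ldots,x_{q})$ lies in the probability simplex,
and $Y=\sum_{i}y_{i}x_{i}\in[a,b]$. Under the Haar measure, $x$ has
the Dirichlet distribution with density proportional to
$\prod_{i}x_{i}^{d_{i}-1}$. In terms of rising factorials, its moments
are
\begin{equation}
\av\,x^{\beta}=\av\,x_{1}^{\beta_{1}}\cdots x_{q}^{\beta_{q}}
=\frac{(d_{1})_{\beta_{1}}\cdots(d_{q})_{\beta_{q}}}{(d)_{|\beta|}}\, ,
\qquad |\beta|=\beta_{1}+\cdots+\beta_{q}\, . \label{dirich}
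\end{equation}
By (\ref{design}), $\av_{\dn}$ and $\av$ agree on all polynomials in
$x$ of degree at most $t$. This link between designs and cubature on a
simplex is well known \cite{kuperberg}. The power sums of the
probabilities express it only for polynomials in $Y$.

\section{On estimating entropic functions in one and several variables}\label{sec3}

We first reduce all orders $\alpha$ to the functions
$r_{s}(y)=1/(y+s)$ with $s>0$. For $y\geq0$, one has the standard
representation
\begin{equation}
f(y)=y-1+\int_{0}^{\infty}\frac{(y-1)^{2}}{(1+s)^{2}(y+s)}\,\xdif\omega(s)\, ,
\qquad
\xdif\omega(s)=\frac{s^{\alpha}\,\xdif s}{\Gamma(\alpha)\,\Gamma(2-\alpha)}\, .
\label{repres}
\end{equation}
Indeed, the integrand is $r_{s}(y)$ minus its tangent at $y=1$. The
two sides therefore have the same value and slope at $y=1$. By Euler's
beta integral, both have the second derivative $\alpha y^{\alpha-2}$.
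The case $y=0$ follows by monotone convergence.

Every linear functional used below is of one of two kinds. It is
either an average over a bounded subset of $[0,\infty)$, or a finite
combination of values at points $y\geq0$ and first derivatives at
points $y>0$. Such functionals commute with the integral in
(\ref{repres}). If two of them agree on affine functions, then
\begin{equation}
\Lambda[f]-\Lambda'[f]=\int_{0}^{\infty}
\bigl(\Lambda[r_{s}]-\Lambda'[r_{s}]\bigr)\,\xdif\omega(s)\, . \label{reduce}
\end{equation}

Let us recall the best bounds that follow from the moments of $Y$ and
from $a\leq Y\leq b$. Choose a polynomial $W$ and an integer $N$ from
the following list:
\begin{equation}
\begin{array}{llll}
t=2n\, , & \text{sign }-:\quad & W(y)=b-y\, , & N=n\quad\text{(Radau)},\\
t=2n\, , & \text{sign }+: & W(y)=y-a\, , & N=n\quad\text{(Radau)},\\
t=2n+1\, ,\quad & \text{sign }-: & W(y)=1\, , & N=n+1\quad\text{(Gauss)},\\
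t=2n+1\, , & \text{sign }+: & W(y)=(y-a)(b-y)\, ,\quad & N=n\quad\text{(Lobatto)}.
\end{array}\label{cases}
\end{equation}
Let $\pi$ be the monic polynomial of degree $N$ such that
$\av[W(Y)\pi(Y)Y^{k}]=0$ for $k<N$. Its zeros are simple and lie in
$(a,b)$. The zeros of $W\pi$ carry a probability measure
$\sigma^{\pm}$, with positive weights, that reproduces $\av Y^{k}$ for
all $k\leq t$; see Sect.~1.4 of \cite{gautschi}. We write
$\sigma[g]=\int g\,\xdif\sigma$ and put $h_{s}(y)=\pi(y)/\pi(-s)$.

The function $[1-W(y)h_{s}(y)^{2}/W(-s)]\,r_{s}(y)$ is a polynomial of
degree $t$, and it equals $r_{s}$ on the support of $\sigma^{\pm}$.
Hence, any probability measure $\tau$ on $[a,b]$ with the same first
$t$ moments obeys
\begin{equation}
\tau[r_{s}]-\sigma^{\pm}[r_{s}]=\frac{\tau[\,Wh_{s}^{2}\,r_{s}]}{W(-s)}\, .
\label{herm}
\end{equation}
The number $W(-s)$ is positive for the sign $-$ and negative for the
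sign $+$. Together with (\ref{reduce}), this gives the Markov--Krein
inequalities \cite{karlin}
\begin{equation}
\sigma^{-}[f]\leq\tau[f]\leq\sigma^{+}[f]\, . \label{mk}
\end{equation}
They solve the moment problem exactly, because $\tau=\sigma^{\pm}$ is
allowed.

The four estimates in Proposition 3 of \cite{source} are strictly
weaker than (\ref{mk}). Each of them bounds $\Delta$ by $\av P(Y)$,
where $P$ is a polynomial of degree at most $t$ lying on one side of
$f$ on $[0,\ell\Upsilon]$. Here, $\Upsilon$ is an upper bound on the
probabilities that is invariant under unitary rotations of $\bro$.
Rotating a top eigenvector of $\bro$ onto a design vector shows that
$b\leq\ell\Upsilon$. Moreover, $P\neq f$ at every point of
$(0,\ell\Upsilon)$. For the Taylor polynomials, this holds because the
omitted terms have one strict sign. For the Chebyshev ones, it follows
from the strict monotonicity of the rescaled error in Proposition 1 of
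\cite{source}, and then by integration. Now
$\av P(Y)=\sigma^{\pm}[P]$, and $\sigma^{\pm}$ has a node in $(a,b)$.
So a majorant gives $\av P(Y)>\sigma^{+}[f]$, and a minorant gives
$\av P(Y)<\sigma^{-}[f]$.

We now pass to several variables. Let $\calp_{k}$ be the space of real
polynomials of degree at most $k$ on the simplex. For a monomial $w$
in $x$, equip it with the inner product $(v,v')_{w}=\av[wvv']$. Define
the self-adjoint operator $J$ on $\calp_{k}$ by
$(v,Jv')_{w}=\av[wYvv']$, and put
\begin{equation}
Q_{w,k}[g]=\bigl(1,g(J)1\bigr)_{w}
=\sum\nolimits_{j}(1,v_{j})_{w}^{2}\;g(\xi_{j})\, . \label{qdef}
\end{equation}
Here, $v_{j}$ are orthonormal eigenvectors of $J$, and
$\xi_{j}\in(a,b)$ are its eigenvalues. In the basis $x^{\beta}$ with
$|\beta|=k$, they solve the generalized eigenvalue problem
$Bv=\xi Av$, where
\begin{equation}
A_{\beta\gamma}=\av[w\,x^{\beta+\gamma}]\, ,\qquad
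B_{\beta\gamma}=\av[wY x^{\beta+\gamma}]\, . \label{matr}
\end{equation}
These matrices are given by (\ref{dirich}). They depend neither on the
design nor on $\alpha$.

In one variable, (\ref{qdef}) is the Jacobi-matrix form of Gaussian
quadrature \cite{golub}. The next statement applies the usual
variational formula for a resolvent to the larger space $\calp_{k}$.
Variational formulas of this type were combined with integral
representations of entropies, in a different setting, in \cite{bff}.

\begin{prop}\label{pvar}
Let $\dn$ be a $t$-design, and let $\deg w+2k+1\leq t$. For all $s>0$,
\begin{equation}
\varepsilon_{w,k}(s):=\av_{\dn}[w\,r_{s}(Y)]-Q_{w,k}[r_{s}]
=\min_{v\in\calp_{k}}\av_{\dn}\Bigl[w\,r_{s}(Y)\bigl(1-(Y+s)v\bigr)^{2}\Bigr]\geq0\, .
\label{var}
\end{equation}
The same holds with $\av$ in place of $\av_{\dn}$. A polynomial $v$ is
a minimizer if and only if $1-(Y+s)v$ is orthogonal to $\calp_{k}$
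with respect to $(\cdot\,,\cdot)_{w}$.
\end{prop}

{\bf Proof.} The operator $J+s$ is positive definite. Completing the
square gives
\begin{equation}
\bigl(1,(J+s)^{-1}1\bigr)_{w}
=\max_{v\in\calp_{k}}\av\bigl[w\bigl(2v-(Y+s)v^{2}\bigr)\bigr]\, .
\end{equation}
The maximum is reached exactly when $(J+s)v=1$, which is the stated
orthogonality. The averaged polynomial has degree at most $t$, so
$\av$ may be replaced with $\av_{\dn}$. It remains to use
$r_{s}(Y)-2v+(Y+s)v^{2}=r_{s}(Y)\bigl(1-(Y+s)v\bigr)^{2}$.
$\blacksquare$

Proposition \ref{pvar} estimates averages from below. To get both
directions, we use two identities. For any $c\geq0$,
\begin{align}
r_{s}(Y)&=r_{s}(c)-r_{s}(c)\sum_{i}(y_{i}-c)\,x_{i}\,r_{s}(Y)\, , \label{id1}\\
r_{s}(Y)&=\sum_{i}x_{i}\,r_{s}(y_{i})
-\sum_{i<j}(y_{i}-y_{j})^{2}\,r_{s}(y_{i})\,r_{s}(y_{j})\,x_{i}x_{j}\,r_{s}(Y)\, .
\label{id2}
\end{align}
The first follows from $\sum_{i}(y_{i}-c)x_{i}=Y-c$. For the second,
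put $z_{i}=y_{i}+s$ and divide the equality
$(\sum_{i}x_{i}z_{i})(\sum_{j}x_{j}/z_{j})-1
=\sum_{i<j}x_{i}x_{j}(z_{i}-z_{j})^{2}/(z_{i}z_{j})$ by $Y+s$.

\section{Complementarity relations in terms of the spectrum}\label{sec4}

In this section, we state the relations and examine their strength. We
use the divided differences $g[c,y]=(g(y)-g(c))/(y-c)$ and
$g[c,c',y]=(g[c,y]-g[c,c'])/(y-c')$, extended by continuity. A dot
marks the variable on which $Q_{w,k}$ acts. For $t=2n$, we put
$c_{+}=a$, $c_{-}=b$ and
\begin{equation}
G^{\pm}[g]=g(c_{\pm})+\sum_{i}(y_{i}-c_{\pm})\,
Q_{x_{i},n-1}\bigl[\,g[c_{\pm},\cdot\,]\,\bigr]\, . \label{geven}
\end{equation}
For $t=2n+1$, we put
\begin{equation}
G^{-}[g]=Q_{1,n}[g]\, ,\qquad
G^{+}[g]=\sum_{i}\frac{d_{i}}{d}\,g(y_{i})
-\sum_{i<j}(y_{i}-y_{j})^{2}\,Q_{x_{i}x_{j},n-1}\bigl[\,g[y_{i},y_{j},\cdot\,]\,\bigr]\, .
\label{godd}
\end{equation}

\begin{prop}\label{pmain}
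Let $M$ POVMs $\cle^{(m)}$ with $\ell$ outcomes be assigned to a
$t$-design, and let $\alpha\in(0,2)$. Then
$G^{-}[f]\leq\Delta\leq G^{+}[f]$, that is,
\begin{equation}
\ln_{\alpha}(\ell)-\ell^{1-\alpha}\,G^{+}[f]
\leq\frac{1}{M}\sum_{m=1}^{M}H_{\alpha}(\cle^{(m)};\bro)
\leq\ln_{\alpha}(\ell)-\ell^{1-\alpha}\,G^{-}[f]\, . \label{main}
\end{equation}
\end{prop}

{\bf Proof.} We have $Q_{x_{i},k}[1]=d_{i}/d$,
$\sum_{i}d_{i}y_{i}=d$ and $Q_{1,n}[1]=Q_{1,n}[y]=1$. Hence,
$G^{\pm}[g]=g(1)=\av_{\dn}g(Y)$ for affine $g$. By (\ref{reduce}), it
suffices to prove the inequalities for $r_{s}$. Its divided
differences are $r_{s}[c,y]=-r_{s}(c)r_{s}(y)$ and
$r_{s}[c,c',y]=r_{s}(c)r_{s}(c')r_{s}(y)$. For $t=2n$, averaging
(\ref{id1}) gives
\begin{equation}
\av_{\dn}r_{s}(Y)-G^{\pm}[r_{s}]
=\mp\,r_{s}(c_{\pm})\sum_{i}|y_{i}-c_{\pm}|\,\varepsilon_{x_{i},n-1}(s)\, .
\label{erre}
\end{equation}
For $t=2n+1$, the definition of $G^{-}$ and the average of (\ref{id2})
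give
\begin{align}
\av_{\dn}r_{s}(Y)-G^{-}[r_{s}]&=\varepsilon_{1,n}(s)\, , \label{errg}\\
\av_{\dn}r_{s}(Y)-G^{+}[r_{s}]&=
-\sum_{i<j}(y_{i}-y_{j})^{2}\,r_{s}(y_{i})\,r_{s}(y_{j})\,
\varepsilon_{x_{i}x_{j},n-1}(s)\, . \label{errl}
\end{align}
Every $\varepsilon_{w,k}$ here has $\deg w+2k+1=t$, and so is
non-negative by Proposition \ref{pvar}. $\blacksquare$

The next statement compares these relations with the best result of
the method of power sums.

\begin{prop}\label{pstrict}
Let $\alpha\in(0,2)$ and $t\geq2$. If $\bro$ has at least three
distinct eigenvalues, then
\begin{equation}
\sigma^{-}[f]<G^{-}[f]\leq G^{+}[f]<\sigma^{+}[f]\, . \label{strict}
\end{equation}
If it has two, then $G^{\pm}[f]=\sigma^{\pm}[f]$. In either case, both
sides of (\ref{main}) are strictly stronger than the estimates in
Proposition 3 of \cite{source}.
\end{prop}

{\bf Proof.} We use (\ref{erre})--(\ref{errl}) for the Haar average.
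In each of the cases (\ref{cases}), the trial space is $\calp_{N-1}$.
Any polynomial $h$ with $\deg h\leq N$ and $h(-s)=1$ can be written as
$h(Y)=1-(Y+s)v$ with $v\in\calp_{N-1}$. Substituting this $v$ into
every minimum (\ref{var}), we obtain
\begin{equation}
0\leq\pm\bigl(G^{\pm}[r_{s}]-\av\,r_{s}(Y)\bigr)\leq\av\bigl[U_{s}\,h(Y)^{2}\bigr]\, .
\label{trial}
\end{equation}
In the Gauss and Radau cases, $U_{s}=W(Y)r_{s}(Y)/|W(-s)|$. In the
Lobatto case, (\ref{id2}) gives
$U_{s}=\sum_{i}x_{i}r_{s}(y_{i})-r_{s}(Y)$. On the other hand,
(\ref{herm}) reads
\begin{equation}
\pm\bigl(\sigma^{\pm}[r_{s}]-\av\,r_{s}(Y)\bigr)
=\av\!\left[\frac{W(Y)\,r_{s}(Y)}{|W(-s)|}\,h_{s}(Y)^{2}\right] . \label{mkerr}
\end{equation}
We now take $h=h_{s}$. By Proposition \ref{pvar}, the upper bound in
(\ref{trial}) is then an equality if and only if
\begin{equation}
\av[w\,\pi(Y)\,v]=0\qquad\text{for all }v\in\calp_{N-1} \label{orth}
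\end{equation}
and for every weight $w$ that occurs with a nonzero coefficient.

Let $q=2$. Only one weight occurs, and it is proportional to $W(Y)$.
Also, $\calp_{N-1}$ consists of polynomials in $Y$. Thus, (\ref{orth})
is the definition of $\pi$. The right-hand sides of (\ref{trial}) and
(\ref{mkerr}) coincide in all four cases, whence
$G^{\pm}[r_{s}]=\sigma^{\pm}[r_{s}]$.

Let $q\geq3$, and consider first the Lobatto case. Denote by $L$ the
affine function equal to $r_{s}$ at $a$ and $b$. Then
$W(Y)r_{s}(Y)/|W(-s)|=L(Y)-r_{s}(Y)$. This exceeds $U_{s}$ by
$\sum_{i}x_{i}\bigl(L(y_{i})-r_{s}(y_{i})\bigr)$. Since $r_{s}$ is
strictly convex and $a<y_{2}<b$, the excess is positive almost
everywhere. Hence, $G^{+}[r_{s}]<\sigma^{+}[r_{s}]$.

In the other cases, the right-hand sides of (\ref{trial}) and
(\ref{mkerr}) coincide, and we must show that (\ref{orth}) fails. If
$N=1$, then $t=2$. By (\ref{dirich}), condition (\ref{orth}) requires
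the linear polynomial $\pi$ to vanish at
$\av[x_{i}Y]/\av x_{i}=(d+y_{i})/(d+1)$ for $q-1\geq2$ values of $i$.
This is impossible.

Suppose that $N\geq2$. Multiplying the Dirichlet density by $w$ gives,
up to a factor, another Dirichlet density. Call its parameters
$e_{i}$, and put $e=\sum_{i}e_{i}$. Any polynomial of degree $N$
orthogonal to $\calp_{N-1}$ for this density is an eigenfunction of
\begin{equation}
\mathcal{L}=\sum_{i,j}x_{i}(\delta_{ij}-x_{j})\,\partial_{i}\partial_{j}
+\sum_{i}(e_{i}-e\,x_{i})\,\partial_{i}
\end{equation}
with the eigenvalue $-N(N+e-1)$; see Sect.~5.3 of \cite{dunkl}. So
(\ref{orth}) would imply, on the whole simplex,
\begin{equation}
\Bigl(\sum\nolimits_{i}x_{i}y_{i}^{2}-Y^{2}\Bigr)\pi''(Y)
+\Bigl(\sum\nolimits_{i}e_{i}y_{i}-eY\Bigr)\pi'(Y)=-N(N+e-1)\,\pi(Y)\, .
\end{equation}
Choose an interior point with $\pi''(Y)\neq0$. On the level set of $Y$
through this point, $\sum_{i}x_{i}y_{i}^{2}$ would be constant. For
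$q\geq3$, this contradicts the linear independence of the vectors
$(1)_{i}$, $(y_{i})_{i}$ and $(y_{i}^{2})_{i}$.

We have proved the claims for every $r_{s}$, and (\ref{reduce})
transfers them to $f$. The last assertion follows from the discussion
after (\ref{mk}). $\blacksquare$

For a single POVM, the R\'enyi entropy is a decreasing function of
$\Delta$. Proposition \ref{pmain} therefore gives
\begin{equation}
\ln K-\frac{\ln\bigl(1+(\alpha-1)G^{+}[f]\bigr)}{\alpha-1}
\leq R_{\alpha}(\cle;\bro)\leq
\ln K-\frac{\ln\bigl(1+(\alpha-1)G^{-}[f]\bigr)}{\alpha-1}\, .
\end{equation}
By Proposition \ref{pstrict}, the arguments of the logarithms lie
between the positive numbers $\sigma^{\pm}[y^{\alpha}]$.

The states with $q=2$ include all qubit states, all pure states and
their depolarized versions. For them, nothing more can be extracted
from the design property.

\begin{prop}\label{pexact}
Let $\bro$ have two distinct eigenvalues. Every number strictly between
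$G^{-}[f]$ and $G^{+}[f]$ is the entropy deficit of $\bro$ for some
$t$-design. Hence, $G^{-}[f]$ and $G^{+}[f]$ are the infimum and the
supremum of $\Delta$ over all $t$-designs.
\end{prop}

{\bf Proof.} Here, $Y=a+(b-a)x_{2}$. So $\sigma^{\pm}$ defines a law
of $x_{2}$ on $[0,1]$ with the Haar moments up to degree $t$. Apply
Appendix \ref{appa} with $\mathsf{P}=\mathsf{P}_{2}$. It shows that
$\av f(Y)$, and every number strictly between $\av f(Y)$ and
$\sigma^{\pm}[f]=G^{\pm}[f]$, is the deficit for a $t$-design.
$\blacksquare$

Thus, the Markov--Krein bounds are optimal for $t$-designs if and only
if $q=2$. To measure the accuracy for general spectra, let
$S_{t}(\bro)=\sup\Delta-\inf\Delta$, with both extrema taken over all
$t$-designs. No interval that contains $\Delta$ for all $t$-designs
can be shorter than $S_{t}(\bro)$. Below, $\asymp$ means that the
ratio of two quantities stays between positive constants.

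\begin{prop}\label{porder}
Fix $\alpha\in(0,2)$.

(i) Fix an odd $t\geq3$. Let $\bro$ have the simple eigenvalues
$1/(2d)$ and $3/(2d)$, and the eigenvalue $1/d$ of multiplicity $d-2$.
As $d\to\infty$, one has, with a constant $c>0$,
\begin{equation}
G^{+}[f]-G^{-}[f]\asymp S_{t}(\bro)\asymp d^{-t}\, ,\qquad
\sigma^{+}[f]-\sigma^{-}[f]\geq c\,d^{1-t}\, .
\end{equation}

(ii) Fix $d$ and a state $\bro$ of rank $\varkappa<d$. As $t\to\infty$,
\begin{equation}
G^{+}[f]-G^{-}[f]\asymp S_{t}(\bro)\asymp t^{-2(\varkappa+\alpha)}\, .
\end{equation}
\end{prop}

The proof is given in Appendix \ref{appb}. Part (i) shows that the
method of power sums can lose an unbounded factor, and that
(\ref{main}) recovers this factor up to a constant. Part (ii) shows
that (\ref{main}) has the optimal order in $t$ for every singular
state.

Let us write out the two lowest degrees. For $k=0$, the rule
(\ref{qdef}) has the single node $\av[wY]/\av w$ with the weight
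$\av w$. For $2$-designs, we get
\begin{equation}
G^{\pm}[f]=f(c_{\pm})+\sum_{i}\frac{d_{i}}{d}\,(y_{i}-c_{\pm})\,
f\!\left[c_{\pm},\frac{d+y_{i}}{d+1}\right] . \label{t2}
\end{equation}
For $3$-designs, the uncertainty relation is determined by
\begin{equation}
G^{+}[f]=\sum_{i}\frac{d_{i}}{d}\,f(y_{i})
-\sum_{i<j}\frac{d_{i}d_{j}\,(y_{i}-y_{j})^{2}}{d(d+1)}\,
f\!\left[y_{i},y_{j},\frac{d+y_{i}+y_{j}}{d+2}\right] . \label{t3}
\end{equation}
The certainty relation uses the $q\times q$ matrices
\begin{equation}
A_{ij}=\frac{d_{i}(d_{j}+\delta_{ij})}{d(d+1)}\, ,\qquad
B_{ij}=\frac{d+y_{i}+y_{j}}{d+2}\,A_{ij}\, .
\end{equation}
As an example, take $t=3$, $\alpha=1$ and a qutrit with the
eigenvalues $0$, $1/3$ and $2/3$. The four terms of (\ref{strict}) are
\begin{align*}
\sigma^{-}[f]&=\tfrac{1}{2}\bigl[f(1+\sqrt{1/6}\,)+f(1-\sqrt{1/6}\,)\bigr]\approx0.0858\, ,\\
G^{-}[f]&=\tfrac{25}{66}\bigl[f(1+\sqrt{11/50}\,)+f(1-\sqrt{11/50}\,)\bigr]\approx0.0867\, ,\\
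G^{+}[f]&=\tfrac{1}{8}\ln2-\tfrac{5}{12}\ln\tfrac{5}{4}+\tfrac{5}{8}\ln\tfrac{6}{5}\approx0.1076\, ,\\
\sigma^{+}[f]&=\tfrac{1}{6}\ln2\approx0.1155\, .
\end{align*}
Already for $d=3$, the Markov--Krein interval is shortened by about
$30$\,\%.

\section{Some applications of the derived relations}\label{sec5}

We begin with a compact relation for $2$-designs. The proof of
Proposition \ref{pmain} remains valid for any $c_{+}\in[0,a]$.
Substituting $c_{+}=0$ into (\ref{t2}) gives
\begin{equation}
\frac{1}{M}\sum_{m=1}^{M}H_{\alpha}(\cle^{(m)};\bro)\geq
\tr\!\left[\bro\,\ln_{\alpha}\!\left(\frac{\ell(d+1)}{d}\,(\openone+\bro)^{-1}\right)\right] .
\label{mub}
\end{equation}
One takes $\ell=d^{2}$ for a SIC-POVM and $\ell=d$ for a complete set
of mutually unbiased bases. In the latter case, the average Shannon
entropy is at least $\ln(d+1)-\tr[\bro\ln(\openone+\bro)]$. The
familiar purity bounds \cite{sanchez,rastmubs} have
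$1+\tr(\bro^{2})$ in place of $\openone+\bro$. For $C>0$, the function
$\lambda\mapsto\ln_{\alpha}\bigl(C/(1+\lambda)\bigr)$ is strictly
convex. By Jensen's inequality, (\ref{mub}) is strictly stronger than
those bounds unless $\bro$ is proportional to a projector.

Next, consider the relative entropy of coherence, which was studied
for designs in \cite{rastunc}. For an orthonormal basis, it equals
$C_{1}(\cle;\bro)=H_{1}(\cle;\bro)+\tr(\bro\ln\bro)$. When $\alpha=1$,
the first sum in (\ref{t3}) is $\ln d+\tr(\bro\ln\bro)$. Suppose that
$M$ bases form a $3$-design, as the multiqubit stabilizer bases do.
With $f(y)=y\ln y$, we obtain
\begin{equation}
\frac{1}{M}\sum_{m=1}^{M}C_{1}(\cle^{(m)};\bro)\geq
\frac{1}{d+1}\sum_{i<j}d_{i}d_{j}\,(\lambda_{i}-\lambda_{j})^{2}\,
f\!\left[\lambda_{i},\lambda_{j},\frac{1+\lambda_{i}+\lambda_{j}}{d+2}\right] .
\end{equation}
Since $f$ is strictly convex, each pair of distinct eigenvalues
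contributes a positive term.

Finally, we turn to state-independent relations. In \cite{source}, the
validity of the pure-state bounds for mixed states was left to be
checked in each example. It always holds, because $\Delta$ is convex
in $\bro$ and so is maximal at a pure state. Let $\Delta_{*}$ be the
value of $G^{+}[f]=\sigma^{+}[f]$ for a pure state. Then
\begin{equation}
\frac{1}{M}\sum_{m=1}^{M}H_{\alpha}(\cle^{(m)};\bro)\geq
\ln_{\alpha}(\ell)-\ell^{1-\alpha}\Delta_{*} \label{indep}
\end{equation}
for all $\bro$. For a pure state, $u=Y/d$ has the density
$(d-1)(1-u)^{d-2}$. The interior nodes of $\sigma^{+}$ therefore
correspond to the zeros of the Jacobi polynomial
${}_{2}F_{1}(-n,d+t-n;2;u)$. For $\alpha=1$ and $t\leq5$, this
reproduces the constants of Dall'Arno \cite{dallarno}, who showed
their tightness in several low-dimensional cases. By Proposition
\ref{pexact}, $\Delta_{*}$ is the least constant valid for all
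$t$-designs, for every $d$, $t$ and $\alpha\in(0,2)$.

This bound can be used in the convolution test of separability
\cite{rastsep,source}. Two parties perform $K$-outcome measurements,
one of which is assigned to a $t$-design, and add their outcomes
modulo $K$. For a product state, the distribution of the sum is
majorized by each local distribution. By Schur concavity and
concavity, its Tsallis entropy is at least
$\ln_{\alpha}(K)-K^{1-\alpha}\Delta_{*}$ for every separable state.
This threshold is strictly higher than the two entropic thresholds
derived in \cite{source}.

\section{Conclusions}\label{sec6}

A design restricts the entropy of outcomes more strongly than the
power sums of its probabilities reveal. Using the overlaps with the
eigenspaces of the state, we have derived explicit two-sided relations
for $\alpha\in(0,2)$. They strictly improve the relations of
\cite{source}. They also improve the Markov--Krein bounds for every
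state for which any improvement is possible. They are optimal for
states with two distinct eigenvalues, and have the optimal order in
the two asymptotic regimes considered.

Some limitations should be noted. The relations use the spectrum of
the state, which for $t<d$ is in general more information than the
traces $\tr(\bro^{k})$ with $k\leq t$. For three or more distinct
eigenvalues, we have not determined the exact extrema over
$t$-designs. Also, optimality refers to designs of unrestricted size.
Refinements that exploit the discreteness of a distribution with few
outcomes, such as the polygonal estimates of \cite{sanchez,harremoes},
can still be better in particular cases.

\appendix

\section{Designs from quadrature rules}\label{appa}

Lifting quadrature rules to weighted designs is a known technique
\cite{kuperberg,yxz26}. To get equal weights, we use the theorem of
Seymour and Zaslavsky \cite{sz84}. Let $\nu$ be a probability measure
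of full support on a path-connected space, and let $F$ be a continuous
integrable map from this space to a finite-dimensional real vector
space. Then $\int F\,\xdif\nu$ is the uniform average of $F$ over some
finite set.

Let $\mathsf{P}$ be a projector of rank $\varkappa$, where
$0<\varkappa<d$. A Haar-random vector can be written as
\begin{equation}
|\phi\rangle=\sqrt{u}\,|\phi'\rangle+\sqrt{1-u}\,|\phi''\rangle\, .
\end{equation}
Here, $|\phi'\rangle$ and $|\phi''\rangle$ are uniform unit vectors in
the range and the kernel of $\mathsf{P}$, the variable $u$ has the
beta distribution with parameters $(\varkappa,d-\varkappa)$, and all
three are independent. Replace the law of $u$ with a law $\sigma$ on
$[0,1]$ having the same first $t$ moments. Call the resulting average
$\av_{\sigma}$.

Averaging $|\phi\rangle\langle\phi|^{\otimes t}$ over the phase of
$|\phi'\rangle$ removes all terms with unequal numbers of factors
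$|\phi'\rangle$ and $\langle\phi'|$. What remains is a polynomial in
$u$ of degree at most $t$. Hence, $\av_{\sigma}$ satisfies
(\ref{design}). So does $(1-\theta)\av_{\sigma}+\theta\,\av$, which
has full support on the projective space for $0<\theta\leq1$. We apply
the theorem to this mixture and to
$F=\bigl(|\phi\rangle\langle\phi|^{\otimes t},f(Y)\bigr)$. It gives a
$t$-design with
$\Delta=(1-\theta)\,\av_{\sigma}f(Y)+\theta\,\av f(Y)$. In particular,
\begin{equation}
S_{t}(\bro)\geq\bigl|\av_{\sigma}f(Y)-\av f(Y)\bigr|\, . \label{spread}
\end{equation}

\section{Proof of Proposition \ref{porder}}\label{appb}

By Proposition \ref{pmain}, $S_{t}(\bro)\leq G^{+}[f]-G^{-}[f]$. So we
estimate $G^{+}[f]-G^{-}[f]$ from above and $S_{t}(\bro)$ from below.
The letters $c$ and $C$ denote positive constants independent of $s$
and of the growing parameter, which is assumed to be large.

{\it Part (i).} Here, $(y_{1},y_{2},y_{3})=(1/2,1,3/2)$ and
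$Y-1=(x_{3}-x_{1})/2$. Put $z=x_{1}+x_{3}$. Then $|Y-1|\leq z/2$, and
$\av z^{k}=(2)_{k}/(d)_{k}\leq(k+1)!\,d^{-k}$. We also have
\begin{equation}
\sum_{i<j}x_{i}x_{j}(y_{i}-y_{j})^{2}=\sum_{i}x_{i}(y_{i}-Y)^{2}
\leq\sum_{i}x_{i}(y_{i}-1)^{2}=\frac{z}{4}\, .
\end{equation}
On $[1/2,3/2]$, one has $r_{s}\leq2/(1+s)$. Thus,
$U_{s}\leq2/(1+s)$ in the Gauss case, and $U_{s}\leq2z/(1+s)^{3}$ in
the Lobatto case by (\ref{id2}). Taking $h(y)=[(1-y)/(1+s)]^{N}$ in
(\ref{trial}) gives
\begin{equation}
G^{+}[r_{s}]-G^{-}[r_{s}]\leq C\,(1+s)^{-t-2}\,\av z^{t}\, .
\end{equation}
By (\ref{reduce}), $G^{+}[f]-G^{-}[f]\leq Cd^{-t}$.

Let us estimate the Markov--Krein interval. In the Lobatto case,
(\ref{mkerr}) gives
$\sigma^{+}[r_{s}]-\av r_{s}(Y)\geq c\,\av[W(Y)h_{s}(Y)^{2}]$ for
$1\leq s\leq2$. Put $Z=d(Y-1)$, so that $W(Y)=1/4-Z^{2}/d^{2}$. By
(\ref{dirich}), the moments of $Z$ tend to those of half the
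difference of two independent standard exponential variables. Hence,
the matrix $\av[W(Y)Z^{j+k}]$ with $0\leq j,k\leq n$ has a positive
definite limit. Writing $h_{s}(Y)=\sum_{k=0}^{n}\gamma_{k}Z^{k}$, we
get
\begin{equation}
\av[W(Y)h_{s}(Y)^{2}]\geq c\,\|\gamma\|^{2}\, ,\qquad
1=h_{s}(-s)\leq\sqrt{n+1}\,(3d)^{n}\|\gamma\|\, . \label{gram}
\end{equation}
The integrand in (\ref{reduce}) is thus at least $cd^{-2n}$ on
$[1,2]$, and it is non-negative elsewhere. Therefore,
$\sigma^{+}[f]-\sigma^{-}[f]\geq\sigma^{+}[f]-\av f(Y)\geq cd^{1-t}$.

To estimate $S_{t}(\bro)$, take $\mathsf{P}=\mathsf{P}_{3}$ in
Appendix \ref{appa}. Let $\sigma$ be the Lobatto rule of degree $t$
for $u=x_{3}$ on $[0,1]$. Let $\chi$ be the polynomial of degree $n$
that vanishes at its interior nodes and has $\chi(1)=1$. The weight of
the node $u=1$ is $\sigma[u\chi^{2}]=\av[u\chi(u)^{2}]$. The moments
of $d\cdot u$ tend to those of an exponential variable. Expanding
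$\chi$ in powers of $d\cdot u$ and arguing as in (\ref{gram}), we find
that this weight is at least $cd^{-1}d^{-2n}=cd^{-t}$.

Let $\tilde{f}$ be $f$ minus its Taylor polynomial of degree $t$ at
$y=1$. For odd $t$, the derivative $f^{(t+1)}$ is positive. Hence,
$0\leq\tilde{f}(y)\leq C(y-1)^{t+1}$ on $[1/2,3/2]$, and
$\tilde{f}(3/2)>0$. Since $u=1$ implies $Y=3/2$, we obtain
\begin{equation}
\av_{\sigma}f(Y)-\av f(Y)=\av_{\sigma}\tilde{f}(Y)-\av\tilde{f}(Y)
\geq cd^{-t}-Cd^{-t-1}\, .
\end{equation}
Together with (\ref{spread}), this proves part (i).

{\it Part (ii).} Let $\mathsf{P}$ project onto the support of $\bro$.
In the notation of Appendix \ref{appa}, $Y=uZ$, where now
$Z=d\,\langle\phi'|\bro|\phi'\rangle\geq y_{2}>0$ is independent of
$u$. The density of $u$ is at most $Cu^{\varkappa-1}$ on $[0,1]$, and
at least $cu^{\varkappa-1}$ near zero.

Put $m=\lfloor n/\varkappa\rfloor+1$. With the Chebyshev polynomial
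$T_{m}$, define
\begin{equation}
\chi(y)=\left(\frac{1-T_{m}(1-2y/b)}{2m^{2}y/b}\right)^{\!\varkappa} ,
\qquad \deg\chi\leq n\, .
\end{equation}
For $y=b\sin^{2}\vartheta$, the fraction equals
$\sin^{2}(m\vartheta)/(m^{2}\sin^{2}\vartheta)$ and so does not exceed
$\min\{1,b/(m^{2}y)\}$. Hence,
\begin{equation}
\av\,\chi(Y)^{2}\leq C\int_{0}^{1}\min\bigl\{1,(m^{2}u)^{-2\varkappa}\bigr\}\,
u^{\varkappa-1}\,\xdif u\leq Cm^{-2\varkappa}\, .
\end{equation}
All derivatives of $T_{m}$ at $1$ are non-negative, with
$T_{m}'(1)=m^{2}$ and $T_{m}''(1)=m^{2}(m^{2}-1)/3$. This gives
$\chi(-s)\geq(1+cm^{2}s)^{\varkappa}$. In all four cases,
$U_{s}\leq1/s$; in the Radau cases, this is seen from
$U_{s}=|r_{s}(c_{\pm})-r_{s}(Y)|$. We take $h=\chi/\chi(-s)$ in
(\ref{trial}) and use (\ref{reduce}):
\begin{equation}
G^{+}[f]-G^{-}[f]\leq Cm^{-2\varkappa}\int_{0}^{\infty}
\frac{s^{\alpha-1}\,\xdif s}{(1+cm^{2}s)^{2\varkappa}}
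\leq C\,t^{-2(\varkappa+\alpha)}\, .
\end{equation}
The integral converges because $0<\alpha<2\leq2\varkappa$.

For the converse, let $\sigma$ be the Gauss rule for $u$ with $N=n+1$
nodes $u_{j}$. It is exact up to degree $2n+1\geq t$. The nodes are
the zeros of ${}_{2}F_{1}(-N,N+d-1;\varkappa;u)$. The linear
coefficient of this polynomial shows that
$\sum_{j}1/u_{j}=N(N+d-1)/\varkappa$. Put
$\delta=\varkappa/[4N(N+d-1)]$. For $u,s\in(0,\delta)$, the polynomial
$h_{s}$ of this rule obeys
\begin{equation}
h_{s}(u)=\prod_{j}\left(1-\frac{u+s}{u_{j}+s}\right)
\geq1-2\delta\sum_{j}\frac{1}{u_{j}}=\frac{1}{2}\, .
\end{equation}
Applying (\ref{herm}) with $W=1$ and (\ref{reduce}) to the variable
$u$, we get
\begin{equation}
\av f(u)-\sigma[f]=\int_{0}^{\infty}\av\bigl[h_{s}(u)^{2}r_{s}(u)\bigr]\,\xdif\omega(s)
\geq\frac{\Pr(u<\delta)}{8\delta}\int_{0}^{\delta}\xdif\omega(s)
\geq c\,\delta^{\varkappa+\alpha}\, .
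\end{equation}
Finally, $f(uZ)=Z^{\alpha}f(u)+uf(Z)$, and $\sigma$ reproduces the
mean of $u$. Thus,
\begin{equation}
\av f(Y)-\av_{\sigma}f(Y)=\av[Z^{\alpha}]\,\bigl(\av f(u)-\sigma[f]\bigr)
\geq c\,t^{-2(\varkappa+\alpha)}\, ,
\end{equation}
and (\ref{spread}) completes the proof. $\blacksquare$

\end{document}
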